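\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\gfl}{g_{\mathrm{flat}}}
\newcommand{\mR}{\mathbb R}
\newcommand{\mC}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Mass endomorphism and rapidly twisting metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ammann, Dahl, Hermann and
Humbert that generic metrics have non-zero mass endomorphism in
dimensions at least $3$. Stretching a flat region slightly along a
rapidly rotating direction adds, in the limit, a $3$-form to the Dirac
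operator. This $3$-form changes the mass endomorphism to first order.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact spin manifold $M$, with fixed orientation and spin
structure, and a metric $g$ which is flat near a point $p$. If the
Dirac operator $D^g$ is invertible, its Green's function at $p$ is the
sum of the Euclidean Green's function and a smooth remainder. The value
of the remainder at $p$ is the mass endomorphism of Ammann, Humbert and
Morel \cite{AHM}. They showed that when it is non-zero one obtains the
strict inequality needed to solve the spinorial Yamabe problem.

Hermann \cite{He} proved that the mass endomorphism is generically
non-zero in dimension $3$. Ammann, Dahl, Hermann and Humbert \cite{ADHH}
did so in all dimensions $n\geq 3$. The difficulty is to produce one
metric with non-zero mass endomorphism on the given manifold. In
\cite{ADHH} such a metric is found on the torus by a blow-up argument
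and is then carried to $M$ through a sequence of surgeries. In this
article we obtain it from an explicit change of the metric in a small
ball, and this leads to a short proof of their result,
Theorem~\ref{main} below.

\section{Definitions and statement of the theorem}

We recall the objects involved, state the theorem, and then describe
how the proof relates to earlier work.

\subsection{The mass endomorphism}

By a \emph{Euclidean ball} we mean an open neighborhood of $p$ with
oriented isometric coordinates $x$ which map it onto a ball in $\mR^n$
centered at $x(p)=0$. Over such a ball we trivialize the spinor bundle
by parallel transport, so that $\psi\in\Sigma_pM$ also denotes a
constant spinor field. The fundamental solution of the Euclidean Dirac
operator is
\[
  G^\xi(x)\psi=-\frac{x\cdot\psi}{\omega_{n-1}|x|^n},
\]
where $\omega_{n-1}$ is the volume of the unit sphere $S^{n-1}$.

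Let $g$ be flat near $p$ with $D^g$ invertible. For $\psi\in\Sigma_pM$
let $G^g\psi$ be the unique distributional solution of
$D^g(G^g\psi)=\delta_p\psi$. On a Euclidean ball the difference
\begin{equation}\label{expansion}
  v^g\psi:=G^g\psi-G^\xi\psi
\end{equation}
is annihilated by $D^g$ and is therefore smooth. The \emph{mass
endomorphism} $\alpha^g\in\End(\Sigma_pM)$ is given by
$\alpha^g\psi:=(v^g\psi)(p)$.

\subsection{Spaces of metrics}

Let $\gfl$ be a flat metric near $p$ which is \emph{extendible}, that
is, the restriction of a smooth metric on $M$. For an open neighborhood
$U$ of $p$ in the domain of $\gfl$ we put
\begin{align*}
  \cR_U&:=\{\text{metrics $g$ on $M$ with $g=\gfl$ on $U$}\},\\
  \cR_U^{\inv}&:=\{g\in\cR_U\mid D^g\text{ is invertible}\},\\
  \cR_U^{\neq0}&:=\{g\in\cR_U^{\inv}\mid\alpha^g\neq0\}.
\end{align*}
As in \cite{ADHH}, a subset of $\cR_U$ is \emph{generic} if it is
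$C^1$-open and $C^\infty$-dense.

\subsection{The $\alpha$-genus}

By the index theorem, $D^g$ can be invertible only if the $\alpha$-genus
$\alpha(M)\in KO_n(\mathrm{pt})$ vanishes, see \cite{LM}. The converse
is due to Ammann, Dahl and Humbert. We use the following case of
\cite[Theorem~1.1]{ADH}.

\begin{theorem}\label{invertible}
Let $(M,g)$ be a compact connected Riemannian spin manifold of dimension
at least $2$ with $\alpha(M)=0$, and let $W\subset M$ be open and
non-empty. Then some metric which equals $g$ outside $W$ has invertible
Dirac operator.
\end{theorem}

This theorem, whose proof uses surgery, is also taken as known in
\cite{ADHH}. It ensures that there are metrics for which $\alpha^g$ is
defined, and it says nothing about the value of $\alpha^g$. We apply it
once, for that purpose only.

\subsection{Main result}

\begin{theorem}\label{main}
Let $M$ be a compact connected spin manifold of dimension $n\geq3$ with
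$\alpha(M)=0$, and let $\gfl$ be an extendible metric which is flat
around $p\in M$. Let $V$ be a Euclidean ball for $\gfl$ with
$\overline V\neq M$. Then $\cR_U^{\neq0}$ is generic in $\cR_U$ for every
open set $U$ with $p\in U$ and $\overline U\subset V$.
\end{theorem}

Every small ball around $p$ can serve as $V$. The statement therefore
contains the main theorem of \cite{ADHH}, which asserts that one such
neighborhood $U$ exists.

Theorem~\ref{invertible} with $W=M\setminus\overline V$ gives
$\cR_V^{\inv}\neq\emptyset$. Hence Theorem~\ref{main} is a consequence
of Theorems~\ref{existence} and~\ref{generic} below. The sets $U$ and
$V$ are fixed from now on.

\subsection{Relation to earlier work}

Hermann \cite{He} computed the first variation of the mass endomorphism
with respect to the metric, and Proposition~\ref{average} is a variant
of an identity in his computation. His analysis of the case where this
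variation vanishes is specific to dimension $3$. We vary the operator by
a $3$-form instead, and then the variation is easily seen to be non-zero.

It has long been known that stretching one vector of a non-commuting
frame changes the zero order term of the Dirac operator. This happens on
the Berger spheres studied by Hitchin \cite{Hi}. The closest precedent
for our construction is the work of Downes, Levitin and Vassiliev
\cite{DLV}. They showed that perturbations of the flat $3$-torus,
including explicit helical ones, move the zero eigenvalue at second
order in the amplitude. We localize such a perturbation and let its
frequency tend to infinity. For effective zero order terms produced by
oscillating potentials in a Dirac operator, see Bal and Dang \cite{BD}.

The passage from one metric to generic metrics by analytic continuation
follows the idea of \cite{ADHH}. Anghel \cite{An} and Maier \cite{Ma}
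had used analyticity in the same way for harmonic spinors.

\subsection{Overview}

Section~\ref{sec.prelim} places all Dirac operators in one Banach space
and extends the mass endomorphism to a holomorphic function on the
invertible operators in that space. Section~\ref{sec.existence} produces
a metric with non-zero mass endomorphism, using the twisting
construction of Section~\ref{sec.twist}. Genericity is deduced in
Section~\ref{sec.generic}.

\section{Preliminaries}\label{sec.prelim}

\subsection{The Dirac operator in a frame}

Let $E_1,\dots,E_n$ be a local oriented $g$-orthonormal frame, and write
$[E_i,E_j]=\sum_l c_{ijl}E_l$. A lift of the frame to the spin structure
trivializes the spinor bundle. Clifford multiplication by $E_i$ becomes a
constant skew-adjoint matrix $\gamma_i$, with
$\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. We will use the
standard formula
\begin{equation}\label{frame}
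  D^g=\sum_i\gamma_i\partial_{E_i}
  -\frac12\sum_{i,j}c_{ijj}\gamma_i
  +\frac14\sum_{i<j<l}(c_{ijl}+c_{jli}+c_{lij})\,
   \gamma_i\gamma_j\gamma_l .
\end{equation}
To check it, recall from \cite[Chapter~II, \S4]{LM} and the Koszul
formula that
\[
  \nabla^g_{E_i}=\partial_{E_i}
  +\frac14\sum_{j,l}\Gamma_{ijl}\gamma_j\gamma_l,
  \qquad
  \Gamma_{ijl}=\frac12(c_{ijl}-c_{jli}+c_{lij}).
\]
In $\frac14\sum\Gamma_{ijl}\gamma_i\gamma_j\gamma_l$ the terms with $j=l$
vanish. Those with $i=j$ and those with $i=l$ each give half of the
second term of \eqref{frame}. For distinct indices
$\gamma_i\gamma_j\gamma_l$ is invariant under cyclic permutations, so
these terms add up to
$\frac18\sum_{\text{distinct}}c_{ijl}\gamma_i\gamma_j\gamma_l$, which is
the third term.

\subsection{Dependence on the metric}

Choose a reference metric $g_0\in\cR_U$. Any metric can be written as
$g=g_0(a\,\cdot,\cdot)$ with $a$ positive and $g_0$-symmetric, and
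$a^{-1/2}$ takes $g_0$-orthonormal frames to $g$-orthonormal frames.
Following Bourguignon and Gauduchon \cite{BG}, we lift this map to the
spin structures and use it to identify the spinor bundle of $g$ with
that of $g_0$. The identification is the identity where $g=g_0$. In the
trivialization given by a $g_0$-orthonormal frame $(X_i)$, the operator
$D^g$ is then \eqref{frame} with $E_i=a^{-1/2}X_i$.

Let $\cL$ be the Banach space of bounded operators $H^1\to L^2$, where
the Sobolev spaces of spinors are defined using $g_0$. Let $\cL^{\inv}$
be the open subset of invertible operators. Every $D^g$ is elliptic and
is thus a Fredholm operator in $\cL$.

\begin{lemma}\label{dependence}
The map $g\mapsto D^g\in\cL$ is continuous in the $C^1$-topology. For
any metrics $g$ and $h$, the path $t\mapsto D^{(1-t)g+th}$ extends to a
holomorphic family of Fredholm operators in $\cL$, defined on a connected
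open neighborhood $\Omega\subset\mC$ of $[0,1]$.
\end{lemma}

\begin{proof}
Use finitely many frames $(X_i)$ and a partition of unity. The
coefficients in \eqref{frame} are polynomials in the entries of
$a^{\pm1/2}$ and their first derivatives, and these polynomials have
smooth coefficients independent of $g$. This gives continuity.

Along the segment, $a_t$ is affine in $t$. For complex $t$ near $[0,1]$
the spectrum of $a_t(x)$, $x\in M$, stays in a compact subset of the
right half-plane. Integrating around this set, we see that
\[
  a_t^{\pm1/2}=\frac1{2\pi i}\oint z^{\pm1/2}(z-a_t)^{-1}\,dz
\]
is smooth in $(t,x)$ and holomorphic in $t$. So the same polynomials
define a holomorphic family in $\cL$. The Fredholm property is open, so
it holds for $t$ near $[0,1]$.
\end{proof}

\subsection{The mass endomorphism as an average}

Fix a Euclidean ball $B\subset U$ and a radial function
$\eta\in C_c^\infty(B)$ which equals $1$ near $p$. With $r=|x|$ put
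\[
  \rho:=-\frac{\eta'(r)}{\omega_{n-1}r^{n-1}}.
\]
Then $\rho\in C_c^\infty(B)$ is radial and $\int\rho\,dx=1$. For
$P\in\cL^{\inv}$ define $m(P)\in\End(\Sigma_pM)$ by
\[
  m(P)\psi:=\int_B\rho\,P^{-1}(\rho\psi)\,dx .
\]
Since inversion is holomorphic, so is the map $m$ on $\cL^{\inv}$.

\begin{proposition}\label{average}
For $g\in\cR_U^{\inv}$ and $\psi\in\Sigma_pM$ we have
\begin{equation}\label{green}
  G^g\psi=\eta\,G^\xi\psi+(D^g)^{-1}(\rho\psi),
\end{equation}
and $\alpha^g=m(D^g)$.
\end{proposition}

\begin{proof}
As $x\cdot x=-r^2$, we have $\grad\eta\cdot G^\xi\psi=-\rho\psi$. Hence
$D^g(\eta\,G^\xi\psi)=\delta_p\psi-\rho\psi$, which proves \eqref{green}.
The components of $v^g\psi$ are harmonic functions on $B$, because the
square of the flat Dirac operator is the Laplacian. By the mean value
property and \eqref{green},
\[
  \alpha^g\psi=\int_B\rho\,v^g\psi\,dx
  =m(D^g)\psi+\int_B\rho\,(\eta-1)\,G^\xi\psi\,dx .
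\]
The last integrand is odd in $x$, so its integral is zero.
\end{proof}

\section{A metric with non-zero mass endomorphism}\label{sec.existence}

In this section we prove the central part of Theorem~\ref{main}.

\begin{theorem}\label{existence}
If $n\geq3$ and $\cR_V^{\inv}\neq\emptyset$, then
$\cR_U^{\neq0}\neq\emptyset$.
\end{theorem}

\begin{proof}
Take the reference metric $g_0$ in $\cR_V^{\inv}$ and write $D:=D^{g_0}$,
$G:=G^{g_0}$. Let $e_1,\dots,e_n$ be the coordinate frame on $V$, and let
$\tau$ be Clifford multiplication by $e_1\cdot e_2\cdot e_3$. It is
self-adjoint, satisfies $\tau^2=1$, and commutes with multiplication by
$e_1$. Choose a unit spinor $\psi\in\Sigma_pM$ with $\tau\psi=\pm\psi$.

\smallskip
\textbf{Step 1.} \emph{The real function $q:=\la\tau G\psi,G\psi\ra$ does
not vanish identically on $V\setminus\overline U$.}
By \eqref{expansion},
$\omega_{n-1}r^{n-1}G(re_1)\psi\to-e_1\cdot\psi$ as $r\searrow0$. Thus
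\[
  \omega_{n-1}^2r^{2n-2}\,q(re_1)\longrightarrow
  \la\tau e_1\cdot\psi,e_1\cdot\psi\ra=\pm1 .
\]
On the connected set $V\setminus\{p\}$ the components of $G\psi$ are
harmonic, so $q$ is real-analytic there. As $q$ is not identically zero,
it cannot vanish on the non-empty open subset $V\setminus\overline U$.

Taking a bump function near a point where $q\neq0$, we obtain a real
$f\in C_c^\infty(V\setminus\overline U)$ with $\int f^2q\,dx\neq0$.

\smallskip
\textbf{Step 2.} \emph{For some $s>0$ the operator $P_s:=D+sf^2\tau$ is
invertible and $m(P_s)\neq0$.}
For small $|s|$ the operator $P_s$ is invertible, and
$\la m(P_s)\psi,\psi\ra=(P_s^{-1}(\rho\psi),\rho\psi)_{L^2}$. By
\eqref{green}, the spinor $w:=D^{-1}(\rho\psi)$ equals $G\psi$ on
$\supp f$. Since $D$ is self-adjoint,
\[
  \frac{d}{ds}\Big|_{s=0}\la m(P_s)\psi,\psi\ra
  =-(D^{-1}f^2\tau w,\rho\psi)_{L^2}
  =-(f^2\tau w,w)_{L^2}
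  =-\int f^2q\,dx\neq0 .
\]
So $m(P_s)\neq0$ for all small $s>0$. Fix such an $s$.

\smallskip
\textbf{Step 3.} \emph{Return to metrics.}
Theorem~\ref{twist} below, applied to $\sqrt s\,f$, gives metrics $g_k$
which equal $g_0$ outside $\supp f$ and satisfy $D^{g_k}\to P_s$ in
$\cL$. In particular $g_k\in\cR_U$. For large $k$ the operator $D^{g_k}$
is invertible, and Proposition~\ref{average} shows that
$\alpha^{g_k}=m(D^{g_k})\to m(P_s)\neq0$.
\end{proof}

Three independent directions are needed to define $\tau$. This agrees
with the vanishing of the mass endomorphism on surfaces, see \cite{AHM}.

\section{Stretching along a rotating direction}\label{sec.twist}

We now show that the operator $P_s$ used above is a limit of Dirac
operators of metrics.

\begin{theorem}\label{twist}
Let $n\geq3$, let $g_0\in\cR_V$, and let $f\in C_c^\infty(V)$ be real.
For $k\geq1$ put
\[
  \theta_k:=\cos(kx_3)\,dx_1+\sin(kx_3)\,dx_2,
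  \qquad
  g_k:=g_0+\bigl(e^{-4f/\sqrt k}-1\bigr)\,\theta_k\otimes\theta_k .
\]
Then $g_k$ is a metric equal to $g_0$ outside $\supp f$, and
\[
  \bigl\|D^{g_k}-(D^{g_0}+f^2\tau)\bigr\|_{\cL}\leq Ck^{-1/2},
\]
where $\tau=e_1\cdot e_2\cdot e_3$ and $C$ is independent of $k$.
\end{theorem}

\begin{proof}
Outside $\supp f$ the two operators agree, so we work on $V$. Consider
the $g_0$-orthonormal frame
\[
  X_1:=\cos(kx_3)e_1+\sin(kx_3)e_2,\qquad
  X_2:=-\sin(kx_3)e_1+\cos(kx_3)e_2,
\]
and $X_i:=e_i$ for $i\geq3$. It lifts to the spin structure since $V$ is
simply connected. Up to antisymmetry, its only non-zero brackets are
$[X_3,X_1]=kX_2$ and $[X_2,X_3]=kX_1$.

Set $u:=2f/\sqrt k$. In this frame $g_k$ has the matrix
$a=\operatorname{diag}(e^{-2u},1,\dots,1)$. So $g_k$ is a metric, and the
frame $E_i=a^{-1/2}X_i$ is given by $E_1=e^uX_1$ and $E_i=X_i$ for
$i\geq2$. Its brackets are
\[
  [E_i,E_1]=(X_iu)\,E_1+\delta_{i3}\,ke^{u}E_2\quad(i\geq2),
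  \qquad
  [E_2,E_3]=ke^{-u}E_1,
\]
and all other brackets among $E_2,\dots,E_n$ vanish. Up to antisymmetry
in the first two indices, the only structure functions that can be
non-zero are therefore
\[
  c_{i11}=X_iu\quad(i\geq2),\qquad c_{312}=ke^{u},\qquad c_{231}=ke^{-u}.
\]
Formula \eqref{frame} becomes
\[
  D^{g_k}=e^u\gamma_1\partial_{X_1}
  +\sum_{i\geq2}\gamma_i\partial_{X_i}
  -\frac12\sum_{i\geq2}(X_iu)\gamma_i
  +\frac k2\cosh(u)\,\gamma_1\gamma_2\gamma_3 .
\]
The same expression with $u=0$ is $D^{g_0}$.

On the spinor bundle of $g_0$, the matrix $\gamma_i$ is Clifford
multiplication by $X_i$, and
$X_1\cdot X_2\cdot X_3=e_1\cdot e_2\cdot e_3=\tau$. Moreover
$X_1(x_3)=0$, so the frame $(X_i)$ is $g_0$-parallel in the direction
$X_1$, and hence $\partial_{X_1}=\nabla^{g_0}_{X_1}$. Subtracting, we
find for every spinor field $\varphi$ that
\begin{equation}\label{difference}
  (D^{g_k}-D^{g_0})\varphi
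  =(e^u-1)\,X_1\cdot\nabla^{g_0}_{X_1}\varphi
  -\frac12\sum_{i\geq2}(X_iu)\,X_i\cdot\varphi
  +\frac k2(\cosh u-1)\,\tau\varphi .
\end{equation}
The $X_i$ are unit vectors, no derivative of them occurs in
\eqref{difference}, and $|u|+|du|\leq Ck^{-1/2}$. So the first two terms
are bounded pointwise by $Ck^{-1/2}(|\nabla^{g_0}\varphi|+|\varphi|)$.
Finally $\frac k2(\cosh u-1)=f^2+O(k^{-1})$ uniformly on $V$. The
estimate follows.
\end{proof}

For $f\neq0$ the metrics $g_k$ converge to $g_0$ uniformly but not in
$C^1$, so there is no conflict with Lemma~\ref{dependence}.

\section{From one metric to generic metrics}\label{sec.generic}

It remains to prove the following.

\begin{theorem}\label{generic}
If $\cR_U^{\neq0}$ is non-empty, then it is generic in $\cR_U$.
\end{theorem}

We use the analytic Fredholm theorem, see \cite[Appendix~C]{DZ}. It
states that if a holomorphic family of Fredholm operators on a connected
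open set $\Omega\subset\mC$ is invertible at one point, then it is
invertible outside a closed discrete subset of $\Omega$, and its inverse
is meromorphic on $\Omega$.

\begin{proof}
By Proposition~\ref{average}, $\cR_U^{\neq0}$ is the preimage of the open
set $\{P\in\cL^{\inv}\mid m(P)\neq0\}$ under $g\mapsto D^g$. It is
therefore $C^1$-open by Lemma~\ref{dependence}.

For density, let $g\in\cR_U$ and $h\in\cR_U^{\neq0}$, and put
$h_t:=(1-t)g+th\in\cR_U$ for $t\in[0,1]$. Let $(Q_t)_{t\in\Omega}$ be the
holomorphic extension of $D^{h_t}$ from Lemma~\ref{dependence}. As $Q_1$
is invertible, $Q_t$ is invertible outside a closed discrete set, and
$t\mapsto m(Q_t)$ is meromorphic on $\Omega$. This function is not
identically zero, since $m(Q_1)=\alpha^h\neq0$. Consequently
$h_t\in\cR_U^{\neq0}$ for all but finitely many $t\in[0,1]$. Since
$h_t\to g$ in $C^\infty$ as $t\to0$, the theorem is proved.
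\end{proof}

\end{document}
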